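\documentclass{amsart}
\usepackage{amssymb, hyperref, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fraka}{\mathfrak{a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The least relative class number of a noncyclic extension of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya proved that an extension of function fields of genus greater than 1 with the same constant field and the same class number is cyclic. We find the optimal form of this statement: for every prime power $q$, we determine the least relative class number of a noncyclic separable extension of such fields over $\FF_q$. The minimum is always attained by an unramified cubic extension of a field of genus 2. We describe the Prym varieties of these extensions in every characteristic, then decide which of the abelian surfaces with fewest points are among them.
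\end{abstract}

\maketitle

\section{Introduction}

This paper takes up a question raised by the solution of the relative class number one problem for function fields of curves over finite fields \cite{part1, part2, part3}. The main theorem of \cite{part2} says that, in genus greater than 1, an extension which changes neither the constant field nor the class number is cyclic. We ask how much the class number may grow before this conclusion fails, and answer the question for every constant field.

\begin{theorem} \label{T:main}
Let $q$ be a prime power and let $\mu(q)$ be as in Definition~\ref{D:mu}.
\begin{enumerate}
\item[(a)] Let $F'/F$ be a finite separable extension of function fields of genus greater than $1$, both with constant field $\FF_q$. If $h_{F'}/h_F < \mu(q)$, then $F'/F$ is Galois and cyclic.
\item[(b)] There is such an extension with $h_{F'}/h_F = \mu(q)$ which is not Galois. It may be taken to be an unramified cubic extension of a field of genus $2$.
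\end{enumerate}
\end{theorem}

\begin{definition} \label{D:mu}
Let $p$ be the prime dividing $q$, and put
\[
M = \lfloor 2\sqrt{q} \rfloor, \qquad b = q+1-M, \qquad \theta = 2\sqrt{q}-M, \qquad S = \{3,4,7,8,11,15,23\}.
\]
For eight \emph{sporadic} values of $q$, we define $\mu(q)$ by
\[
\begin{array}{c|cccccccc}
q & 2 & 3 & 4 & 5 & 8 & 9 & 16 & 25 \\ \hline
\mu(q) & 2 & 2 & 5 & 8 & 24 & 32 & 109 & 289
\end{array}
\]
Call any other $q$ \emph{special} if it is not an odd square and either $p \mid M$ or $4q-M^2 \in S$. If $q$ is neither sporadic nor special, put $\mu(q) = b^2$. If $q$ is special, use the first line that applies:
\[
\mu(q) = \begin{cases}
b^2+b-1 & \text{if $p=2$ and $\theta > (\sqrt{5}-1)/2$,} \\
b^2+2b-2 & \text{if $\theta > \sqrt{3}-1$,} \\
b^2+2b-1 & \text{if $\theta > \sqrt{2}-1$,} \\
b^2+2b & \text{if $p \nmid M(M-2)$,} \\
(b+1)^2 & \text{otherwise.}
\end{cases}
\]
For example, $\mu(q) = 15, 47, 63, 120, 144, 254$ for $q = 7, 11, 13, 17, 19, 23$.
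\end{definition}

We use the notation of \cite{part2}. Thus $C' \to C$ is the cover of curves corresponding to $F'/F$, its degree is $d$, the genera are $g'$ and $g$, and $A$ is the Prym variety. The \emph{relative class number} $h_{F'/F} = h_{F'}/h_F$ equals $\#A(\FF_q)$. The closest earlier results are the following.

\begin{theorem} \label{T:known}
Let $F'/F$ be a noncyclic extension of the kind considered in Theorem~\ref{T:main}.
\begin{enumerate}
\item[(a)] \textup{(Kedlaya \cite[Theorem~1.1]{part2})} We have $h_{F'/F} \geq 2$.
\item[(b)] \textup{(Arango-Pi\~neros--Chara--Hamakiotes--Kedlaya--Rama \cite[Theorem~1.2(e)]{achkr})} For $q>2$, the equality $h_{F'/F} = 2$ holds in just one case, a cubic extension with $q=3$.
\end{enumerate}
\end{theorem}

For $q=2,3$, Theorem~\ref{T:main}(a) is Theorem~\ref{T:known}(a), which we quote and do not reprove. What we add there is that it is sharp over $\FF_2$ (see Remark~\ref{R:example} for equations); sharpness over $\FF_3$ is due to \cite{achkr}. For every $q \geq 4$, our bound is stronger than that of Theorem~\ref{T:known}. We do not list all extensions of relative class number 2 over $\FF_2$, a problem left open in \cite{achkr}.

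The inequality $h_{F'/F} \geq b^2$ follows from the bound of Aubry--Haloui--Lachaud \cite{ahl} for arbitrary abelian varieties. The substance of Theorem~\ref{T:main} lies in deciding when it is attained and what replaces it otherwise. The proof runs as follows.
\begin{itemize}
\item
For $q \geq 5$, only \'etale cubic covers of curves of genus 2 can beat $\mu(q)$. The relevant Prym varieties are isogenous to the Jacobians of certain curves of genus 2, which we call \emph{admissible} (Lemma~\ref{L:prym}). This adapts work of Lange--Ortega \cite{lo} over the complex numbers to finite fields of any characteristic.
\item
We control admissibility through the 2-torsion and 3-torsion of the Jacobian (\S\ref{sec:degenerate}).
\item
For simple isogeny classes, this suffices except in the presence of real multiplication by $\sqrt{3}$, where we also use a relation between two theta divisors (Lemma~\ref{L:simple}).
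\item
For split isogeny classes, we construct admissible curves by gluing elliptic curves, and prove nonexistence using Serre's hermitian lattices (\S\ref{sec:split}).
\item
For $q=4$, Prym varieties of larger dimension can have very few points. We exclude them using resolvents, in the manner of \cite{part2} (Lemma~\ref{L:four}).
\end{itemize}
The shape of the answer recalls Serre's formula for the maximal number of points in genus 2 \cite{serre}, and the minimal orders of Jacobian surfaces \cite{ahl} and of Prym surfaces of double covers \cite{ah}. The values differ: over $\FF_{11}$, the least class number in genus 2 is $36$, while $\mu(11) = 47$. Apart from the results we quote, no machine computation is used.

\section{Numerical data}

\begin{definition}
Put $k = \FF_q$. On an abelian variety $A$ of dimension $n$ over $k$, write $\pi$ for Frobenius, $\overline{\pi} = q/\pi$, and $\beta = \pi + \overline{\pi}$. We say that $A$ has \emph{type} $[t_1,\dots,t_n]$ if its Weil polynomial is $\prod_i (T^2 - t_i T + q)$. Its \emph{trace} is $T_A = \sum_i t_i$, its \emph{defect} is $\delta = nM - T_A$, and its \emph{order} is $\#A(k) = \prod_i (q+1-t_i)$. A surface is ordinary if and only if $p \nmid t_1t_2$. We abbreviate $[t+\sqrt{e}, t-\sqrt{e}]$ to $[t \pm \sqrt{e}]$. The type of a curve is that of its Jacobian.

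For the Prym variety of $C' \to C$, we have $\#C'(k) = \#C(k) - T_A$ and
\begin{equation} \label{eq:RH}
n = g'-g \geq (d-1)(g-1),
\end{equation}
with equality if and only if the cover is \'etale.
\end{definition}

The next lemma is standard \cite{serre, ahl}.

\begin{lemma} \label{L:bounds}
We have $\#A(k) \geq b^n$. If $n=2$, then $\delta \geq 0$ and $\#A(k) \geq (b-\theta)(b+\delta+\theta)$. If moreover $\delta \leq 2$, then the type of $A$ appears in Table~\ref{table:types}.
\end{lemma}
\begin{proof}
Put $w_i = M - t_i \geq -\theta > -1$. Then $\prod_i (1+w_i)$ is a positive integer, so $\delta \geq 0$. Superadditivity of the geometric mean gives $\prod_i ((b-1) + (1+w_i)) \geq b^n$. For $n=2$, the product $(b+w_1)(b+w_2)$ with $w_1+w_2=\delta$ is least when some $w_i = -\theta$. The table lists the monic integer quadratics whose roots exceed $-1$ and have sum at most 2.
\end{proof}

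\begin{table}[ht]
\begin{tabular}{c|c|c|c}
$\delta$ & type & order & requires \\ \hline
0 & $[M,M]$ & $b^2$ & \\
1 & $[(2M-1 \pm \sqrt{5})/2]$ & $b^2+b-1$ & $\theta > (\sqrt{5}-1)/2$ \\
1 & $[M,M-1]$ & $b^2+b$ & \\
2 & $[M-1 \pm \sqrt{3}]$ & $b^2+2b-2$ & $\theta > \sqrt{3}-1$ \\
2 & $[M-1 \pm \sqrt{2}]$ & $b^2+2b-1$ & $\theta > \sqrt{2}-1$ \\
2 & $[M,M-2]$ & $b^2+2b$ & \\
2 & $[M-1,M-1]$ & $(b+1)^2$ &
\end{tabular}
\medskip
\caption{Types of abelian surfaces of defect at most 2.}
\label{table:types}
\end{table}

\begin{remark} \label{R:HNR}
We need the following parts of the classification of Howe--Nart--Ritzenthaler \cite[Theorem~1.2]{hnr}, together with \cite[Theorem~6]{hz} for the last assertion.
\begin{enumerate}
\item[(a)] No curve has type $[t,t-1]$. For $q$ a square, no curve has type $[s,t]$ with $s^2=4q$, $p \nmid t$, and $s-t$ squarefree. For $q=9$, no curve has type $[6,6]$ or $[6,3]$.
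\item[(b)] Let $t_1,t_2 \in (-2\sqrt{q}, 2\sqrt{q})$ be conjugate quadratic integers with $p \nmid t_1t_2$, $t_1+t_2>0$, and $t_1t_2 > -2q$. Then some curve has type $[t_1,t_2]$. Its Jacobian is absolutely simple provided that
\begin{equation} \label{eq:HZ}
t_1^2+t_2^2 \notin \{4q,\ 3q+t_1t_2,\ 3q-t_1t_2\}.
\end{equation}
This condition is automatic if $(t_1+t_2)^2 > 12q$.
\end{enumerate}
\end{remark}

\section{Cubic covers and cubic structures}

From now on, $D$ denotes a curve of genus 2 over $k$, with Jacobian $J$ and hyperelliptic involution $\iota$.

\begin{definition}
A \emph{cubic structure} on $D$ is a presentation of $D_{\kbar}$ as the normalization of $R \times_{\PP^1} Y$, where $R,Y$ have genus 0 and the maps $\varphi\colon R \to \PP^1$ and $\psi\colon Y \to \PP^1$ are separable of degrees 3 and 2 with disjoint branch loci. Necessarily $R = D/\iota$, and we identify two structures if they give the same subfield $\kbar(Y)$ of $\kbar(D)$. A structure is
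\begin{itemize}
\item \emph{stable} if it is fixed by Frobenius, so that it descends to $k$;
\item \emph{degenerate} if $\varphi$ has a totally ramified point;
\item \emph{cyclic} if $\varphi$ is Galois over $\kbar$.
\end{itemize}
We call $D$, and also its type, \emph{admissible} if $D$ has a stable nondegenerate structure.
\end{definition}

\begin{remark} \label{R:structures}
For $p$ odd, the two branch points of $\psi$ divide the set $W$ of Weierstrass points of $D$ into two triples. Conversely, two complementary triples span a pencil of binary cubics, which defines $\varphi$. So the structures correspond to the ten \emph{partitions} of $W$ into two triples.

For $p=2$, we may write $Y$ as $z^2+z=v$. Then $D$ is $z^2+z = \varphi(x)$, where $\varphi$ has three simple poles. Such a model exists exactly when $D$ is ordinary, and $\varphi$ is then unique up to an additive constant. So an ordinary curve has exactly one structure, which is stable, and other curves have none.
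\end{remark}

The group-theoretic part of the next proof follows \cite[\S 4]{lo}.

\begin{lemma} \label{L:prym}
Let $C' \to C$ be an \'etale cubic cover which is not Galois, with $g=2$. Then either $T_A=0$ or the type of $A$ is admissible. Conversely, every admissible type is the type of the Prym variety of such a cover.
\end{lemma}
\begin{proof}
We begin with the converse. Let $(\varphi,\psi)$ be a nondegenerate structure on $D$, defined over $k$. The nontrivial inertia groups of $\varphi$ are generated by transpositions, so its geometric monodromy group is $S_3$. Let $\rho$ be the associated 2-dimensional representation, put $\epsilon = \det \rho$, and view $\psi$ as a quadratic character. The conductor of $\epsilon$ is the discriminant of $\varphi$, which has degree 4. The conductor of $\psi$ has degree 2 and disjoint support. Hence the double cover $C \to \PP^1$ with character $\epsilon\psi$ has genus 2.

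In the geometric Galois group $S_3 \times \{\pm 1\}$ of the compositum, the kernel of $\epsilon\psi$ maps isomorphically onto $S_3$ and meets each inertia group trivially. So the normalization $C'$ of $R \times_{\PP^1} C$ is an \'etale cubic cover of $C$ with geometric monodromy $S_3$. Since $\rho \otimes \epsilon \cong \rho$, we have
\begin{equation} \label{eq:L}
Z_{C'}/Z_C = L(\rho) L(\rho \otimes \epsilon\psi) = L(\rho)L(\rho\otimes\psi) = Z_D/Z_Y.
\end{equation}
Thus $A$ and $J$ have the same type.

Now let $C' \to C$ be given. If it is geometrically Galois, then the Frobenius of each rational point is a transposition, so $\#C'(k) = \#C(k)$ and $T_A=0$. Otherwise, work over $\kbar$. Let $C''$ be the Galois closure and put $C_2 = C''/A_3$, a curve of genus 3.

The hyperelliptic involution of $C$ acts trivially on $H^1(C,\ZZ/2\ZZ)$, so $C_2 \to \PP^1$ is Galois. Its group is $(\ZZ/2\ZZ)^2$, because the inertia groups differ from the group of $C_2 \to C$. The intermediate curves are $C$, a curve $E$ of genus 1, and a curve $Y$ of genus 0. The involution of $C_2$ over $Y$ acts by $-1$ on $H^1(C_2,\ZZ/3\ZZ)$, so $C'' \to \PP^1$ is Galois too. Its group contains $S_3$ with index 2, hence is $S_3 \times \langle z \rangle$. Let $\tau$ be a transposition. As $z$ centralizes $A_3$, we have $Y = C''/\langle A_3, \tau z\rangle$ and $E = C''/\langle A_3, z \rangle$.

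Each nontrivial inertia group meets $S_3$ trivially, so is generated by $z$ or by a conjugate of $\tau z$. Consequently $R = C''/\langle \tau, z\rangle$ is a cubic cover of $\PP^1$ with no totally ramified point, whose branch locus is disjoint from that of $Y$. Its discriminant equals that of its resolvent $E$, so $R$ has genus 0. Now $C' \to R$ is the hyperelliptic map of $C'$, so $R \to \PP^1$ descends to $k$. Then so does $Y$, whose character is $\epsilon$ times that of $C$. We are thus in the situation of \eqref{eq:L}.
\end{proof}

\section{Degenerate structures and Weierstrass points}
\label{sec:degenerate}

We first relate degeneracy to 3-torsion.

\begin{lemma} \label{L:attached}
Let $\kappa$ be a structure on $D$.
\begin{enumerate}
\item[(a)] If $P \in D(\kbar)$ lies over a totally ramified point of $\varphi$, then $\eta = [P - \iota P]$ has order $3$. We say that $\eta$ is \emph{attached} to $\kappa$. No point is attached to two structures.
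\item[(b)] If $\kappa$ is stable and degenerate but not cyclic, then an attached point $\eta$ is an eigenvector of $\pi$ and $\beta$.
\item[(c)] A cyclic structure is degenerate, and has $Y = D/\langle\zeta\rangle$ for a geometric automorphism $\zeta$ of order $3$. Conversely, let $\zeta$ be such an automorphism, with $D$ ordinary if $p=2$. Then $D \to D/\langle\zeta\rangle$ is a cyclic structure, and it is the only structure fixed by $\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The divisors $3P$ and $3\iota P$ are fibers of $D \to Y$, and $P \neq \iota P$ because the branch loci are disjoint. The class $\eta$ determines $P$, and hence the pencil $|3P|$.

(b) If $\varphi$ has two totally ramified points, it is $x \mapsto x^3$ in suitable coordinates. So here there is just one, and it is rational. Thus $\pi\eta = \pm\eta$ and $\beta\eta = \pm(q+1)\eta$.

(c) The first assertion is clear. For the converse, $\zeta$ has at most two fixed points on $D/\iota$. If $p$ is odd, it therefore has two orbits of size 3 on $W$, and these form the only invariant partition. If $p=2$, then $\varphi\circ\zeta - \varphi$ is a constant killed by 3, hence zero.
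\end{proof}

\begin{lemma} \label{L:two}
Suppose that $p$ is odd and that $\eta,\eta'$ are attached to distinct partitions. If $p=3$, or if the Weil pairing of $\eta$ and $\eta'$ is trivial, then $D$ is geometrically bielliptic.
\end{lemma}
\begin{proof}
Choose $x$ so that the two partitions differ by interchanging the points $0$ and $\infty$. The remaining pairs of points are the roots of quadratics $g_1,g_2$. After rescaling $x,g_1,g_2$, degeneracy reads
\begin{equation} \label{eq:two}
xg_1+g_2 = \alpha(x-r)^3, \qquad g_1+xg_2 = \alpha'(x-s)^3
\end{equation}
with $\alpha,\alpha',r,s \in \kbar^\times$. Write $D$ as $y^2 = -xg_1/g_2$, so that the two structures are given by the functions $y$ and $y/x$. Up to sign, $\eta$ and $\eta'$ come from $P=(r,1)$ and $P'=(s,s)$. By Lemma~\ref{L:attached}(a), $r \neq s$. Setting $x=\pm 1$ in \eqref{eq:two} gives
\[
\alpha(1-r)^3 = \alpha'(1-s)^3, \qquad \alpha(1+r)^3 = -\alpha'(1+s)^3.
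\]
Hence $r,s \neq \pm 1$, and $\omega = \frac{(1-s)(r+1)}{(1+s)(r-1)}$ satisfies $\omega^3=1$.

The functions $f = (1-y)/(1+y)$ and $f' = (x-y)/(x+y)$ have divisors $3(P-\iota P)$ and $3(P'-\iota P')$. So for $p \neq 3$, the Weil pairing is $f(P'-\iota P')/f'(P-\iota P) = \omega^2$. Under either hypothesis we get $\omega=1$, that is, $rs=1$; then $\alpha' = -\alpha r^3$. It follows that the polynomials $x^2g_i(1/x)$ also solve \eqref{eq:two}, so they equal the $g_i$. Thus $x \mapsto 1/x$ permutes $W$ without fixed points, and lifts to a bielliptic involution.
\end{proof}

We next relate stability to 2-torsion. For $p$ odd, $J[2]$ is the group of even subsets of $W$ modulo complementation, the Weil pairing $\langle\ ,\ \rangle$ is the parity of the intersection, and $S_6$ acts faithfully. On $J[2]$ we have $\beta = \pi+\pi^{-1}$.

\begin{lemma} \label{L:cycles}
Suppose that $p$ is odd, and consider the cycle type of Frobenius on $W$.
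\begin{enumerate}
\item[(a)] If $D$ has type $[(t\pm\sqrt{5})/2]$, then no partition is stable.
\item[(b)] If $(X-t_1)(X-t_2) \equiv (X+1)^2 \pmod 2$, then exactly one partition is stable. The cycle type is $3^2$ if $\beta=1$ on $J[2]$, and $6$ otherwise.
\item[(c)] If $\beta=0$ on $J[2]$, then Frobenius has order at most $2$ on $W$. Any such permutation fixes at least two partitions.
\item[(d)] If $\beta \neq 0 = \beta^2$ on $J[2]$, then the cycle type is $4+1^2$ or $4+2$. In the latter case, exactly two partitions are stable, and neither is cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
A permutation with cycle lengths $n_i$ has characteristic polynomial $\prod_i (T^{n_i}-1)/(T-1)^2$ on $J[2]$. In (a) this is $T^4+T^3+T^2+T+1$, so the cycle type is $5+1$. In (b) it is $(T^2+T+1)^2$. In (c) and (d), use $\pi\beta = \pi^2+1$ to find the order. The stable partitions are found by inspection. For $(1324)(56)$, they are $125|346$ and $126|345$. If one of these were cyclic, Frobenius would normalize $\langle\zeta\rangle$, and its square $(12)(34)$ would commute with $\zeta$, which is absurd.
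\end{proof}

The two cases in (d) can be interchanged by an isogeny of odd degree. A similar device is used for gluing in \cite{hnr}.

\begin{lemma} \label{L:flip}
Suppose that $p$ is odd and that $D$ is ordinary of type $[t\pm\sqrt{e}]$, where $t>0$, $e \in \{1,2,3\}$, and $t \equiv e \pmod 2$. Then Lemma~\ref{L:cycles}(d) applies to $D$. Suppose further that $e=3$, or that some field factor $K$ of $\QQ[\pi]$ does not contain $\sqrt{-1}$. Then some curve of the same type has cycle type $4+2$.
\end{lemma}
\begin{proof}
Put $\sigma = \beta-t$, so that $\sigma^2=e$ and $\beta^2=0$ on $J[2]$. Also $\beta \neq 0$ on $J[2]$. Indeed, for $e>1$ the element $\beta/2$ is not integral, and for $e=1$ the idempotent $(\sigma+1)/2$ would decompose the principal polarization $\lambda$ of $J$.

We choose a totally positive $a = r+s\sigma$ of odd norm with $s$ odd, and a rational subgroup $G \subseteq J$ which is maximal isotropic in $\ker(\lambda a)$. For $e=3$, take $a = 2+\sigma$ and $G=0$. Otherwise, Chebotarev's theorem gives a large prime $\ell \equiv 3 \pmod 4$ below a degree-1 prime of $K$. The prime of $\ZZ[\sigma]$ in between has a totally positive generator $a$ of norm $r^2-es^2=\ell$, so $s$ is odd. Take $G$ to be an eigenline of $\pi$ in $J[a] \cong (\ZZ/\ell\ZZ)^2$.

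Now $\lambda a$ descends to a principal polarization on $J/G$. This is not a product over $k$, as $\beta \neq 0$ on the 2-torsion. It is not a Weil restriction, as the trace is nonzero. By Weil's theorem \cite[Theorem~1.3]{hnr}, it is a Jacobian. Its 2-torsion is $J[2]$ with the pairing $\langle v,w\rangle' = \langle v,aw\rangle = \langle v,(1+\beta)w\rangle$.

For $\pi = (1324)$ or $(1324)(56)$, the vectors with $\langle v,\pi^2v\rangle=1$ are the pairs $\{i,j\}$ with $i \leq 4 < j$. For these, $\langle v,\pi v\rangle$ equals 1 in the first case and 0 in the second. Since
\[
\langle v,\pi^2v\rangle' = \langle v,\pi^2v\rangle, \qquad \langle v,\pi v\rangle' = \langle v,\pi v\rangle + \langle v,\pi^2v\rangle,
\]
the two curves have different cycle types.
\end{proof}

\section{Simple types}

For the simple types in Table~\ref{table:types}, degeneracy can be avoided except over two small fields.

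\begin{lemma} \label{L:simple}
Let $t_1,t_2$ satisfy the hypotheses of Remark~\ref{R:HNR}(b), including \eqref{eq:HZ}. Then $[t_1,t_2]$ is admissible if it has one of the forms
\[
[(t\pm\sqrt{5})/2] \text{ with $p=2$}, \qquad [t\pm\sqrt{2}], \qquad [t\pm\sqrt{3}] \text{ with $p$ odd.}
\]
\end{lemma}
\begin{proof}
Let $D$ have this type. As $J$ is ordinary and absolutely simple, its geometric endomorphism algebra is $\QQ(\pi)$, and this field has no imaginary quadratic subfield. In particular, $D$ is not bielliptic, no structure is cyclic, and $\sqrt{-1} \notin \QQ(\pi)$.

In the first two cases, the minimal polynomial of $\beta$ has no root modulo 3. By Lemma~\ref{L:attached}(b), every stable structure is then nondegenerate. For suitable $D$, one exists by Remark~\ref{R:structures} if $p=2$, by Lemma~\ref{L:cycles}(b) if $p$ and $t$ are odd, and by Lemma~\ref{L:flip} otherwise.

In the third case, put $\sigma=\beta-t$. A point attached to a stable partition is an eigenvector of $\sigma$, so is killed by $\sigma$. If $t$ is odd, Lemma~\ref{L:flip} lets us assume that two partitions are stable. For $p \neq 3$, the group $J[\sigma] = \sigma J[3]$ is isotropic. So by Lemma~\ref{L:two}, the two partitions cannot both be degenerate.

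Suppose finally that $t$ is even. Since $(\beta-1)/2$ is not integral, Frobenius is a 6-cycle on $W$ by Lemma~\ref{L:cycles}(b). Let $W_1+W_2+W_3$ be a triple of the stable partition, and embed $D$ in $J$ by $Q \mapsto [Q + K_D - W_1-W_2-W_3]$. The image $\Theta$ is a symmetric theta divisor over $k$. It avoids 0 and meets $J[2]$ in one Frobenius orbit of size 6. The principal polarization $\lambda(2+\sigma)$ also comes from a curve, and yields in the same way a divisor $\Theta'$. As $\Theta\cdot\Theta' = \operatorname{Tr}(2+\sqrt{3}) = 4$, the two orbits are disjoint.

Assume that $\eta = [P-\iota P]$ is attached to the stable partition. Then $3P \sim W_1+W_2+W_3$, so $\pm\eta \in \Theta$. The line bundle $\calO(\Theta+\Theta')$ has Euler characteristic 6 and induces $\lambda(3+\sigma)$, which kills $\eta$. Over $\kbar$, it therefore descends to a line bundle $\mathcal{N}$ on $J/\langle\eta\rangle$ with $h^0(\mathcal{N})=2$. The number of descents is odd, so we may take $\mathcal{N}$ symmetric.

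Normalize the action of $[-1]$ on $\mathcal{N}$ to be trivial on the fiber at 0. It is then $-1$ on the fibers at twelve 2-torsion points, and $+1$ at the other four. By the Woods Hole fixed point formula, its trace on $H^0(\mathcal{N})$ is $(4-12)/4=-2$ in $\kbar$. So $\mathcal{N}$ has no nonzero even section. The section $f$ with divisor $\Theta+\Theta'$ is even, so its trace to $J/\langle\eta\rangle$ vanishes. Evaluating at 0 gives
\[
f(0)+f(\eta)+f(-\eta)=0.
\]
This contradicts $f(\pm\eta) = 0 \neq f(0)$.
\end{proof}

\begin{lemma} \label{L:58}
The types $[3\pm\sqrt{2}]$ for $q=5$ and $[(9\pm\sqrt{5})/2]$ for $q=8$ are not admissible.
\end{lemma}
\begin{proof}
Put $c=2$ or $c=3$ respectively. Then $\beta-2c$ is a unit of $\ZZ[\beta]$ with square $c^2-c\beta+q$. So $\zeta = (c-\overline{\pi})/(\beta-2c)$ is an endomorphism with $\zeta+\overline{\zeta}=-1$ and $\zeta\overline{\zeta}=1$. By Torelli, $D$ has an automorphism of order 3 over $k$, and hence a stable cyclic structure. This is the only stable structure, by Lemma~\ref{L:cycles}(b) or Remark~\ref{R:structures}.
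\end{proof}

\section{Split types}
\label{sec:split}

For split types, our admissible curves are mostly bielliptic. Recall that if $p \nmid t$ and $\Delta=t^2-4q<0$, then there are $h(\Delta)$ elliptic curves over $k$ with trace $t$ and endomorphism ring $\ZZ[\pi]$ \cite{waterhouse}. We call them \emph{minimal}. Their $j$-invariants are distinct, and all geometric homomorphisms between them are defined over $k$. For $\ell \neq p$, their $\ell$-torsion is isomorphic to $\ZZ[\pi]/\ell$.

\begin{definition}
Let $E_1,E_2$ be elliptic curves over $k$. For $p$ odd, let $\chi\colon E_1[2] \to E_2[2]$ be a Galois-equivariant isomorphism not induced by a geometric isomorphism. By \cite[Propositions~3 and~4]{hlp}, the quotient of $E_1 \times E_2$ by the graph of $\chi$ is the Jacobian of a curve $D\colon y^2=f(x^2)$. Here $E_1$ is $y^2=f(u)$ and $E_2$ is $y^2=u^3f(1/u)$. We call $D$ a \emph{gluing}, and write $\sigma$ for $x \mapsto -x$. A partition of the form $\{a_1,a_2,a_3\} \mid \{-a_1,-a_2,-a_3\}$ is \emph{transversal}. We write $c_1,c_2,c_3$ for the elementary symmetric functions of $a_1,a_2,a_3$.

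For $p=2$, suppose that the $E_i$ are ordinary with distinct $j$-invariants. Write $E_i$ as $z^2+z=\alpha_iu+u^{-1}+\alpha_i'$, so that $\alpha_1 \neq \alpha_2$. The \emph{gluing} $D$ is the compositum of these two covers of the $u$-line. It has genus 2, its Jacobian is isogenous to $E_1 \times E_2$, and we write $\sigma$ for its involution over $E_1$.
\end{definition}

\begin{lemma} \label{L:gluing}
A transversal partition can be degenerate only if $c_1c_2(c_1c_2-9c_3)=0$. Let $\kappa$ be a stable degenerate structure on a gluing, transversal if $p$ is odd. Then one of the following holds.
\begin{enumerate}
\item[(i)] The traces of $E_1$ and $E_2$ agree up to sign, and there is a geometric $3$-isogeny $E_1 \to E_2$, which induces $\chi$ if $p$ is odd.
\item[(ii)] We have $p \neq 2$ and $c_1c_2=0$. Interchange the $E_i$ if necessary so that $c_1=0$. Then $E_2$ has a rational subgroup $\Gamma$ of order $3$. The quantity $s=-4c_2^3/c_3^2$ depends only on $(E_2,\Gamma)$, determines $(E_1,E_2,\chi)$ over $\kbar$, and satisfies
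\begin{equation} \label{eq:j}
j(E_1) = \frac{16s^2}{s-27}, \qquad j(E_2) = \frac{s(s-24)^3}{s-27}, \qquad j(E_2/\Gamma) = \frac{s(s+216)^3}{(s-27)^3}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For $p$ odd, the pencil is spanned by $x^3+c_2x$ and $c_1x^2+c_3$. It has a triple point at $\infty$ or at 0 exactly when $c_1=0$ or $c_2=0$. A triple point elsewhere forces $c_1c_2=9c_3$, and is moved by $\sigma$. For $p=2$, the only fixed point of $\sigma$ on $D/\iota$ is one of the three poles of $\varphi$, so $\sigma$ moves every totally ramified point.

If $\sigma$ moves a totally ramified point, then $\kappa$ is cyclic and $\sigma\zeta\sigma=\zeta^{-1}$. On $J$ we have $\zeta^2+\zeta+1=0$. So $\zeta-\zeta^{-1} = 1+2\zeta$ has square $-3$, is skew for the Rosati involution, anticommutes with $\sigma$, and is the identity on $J[2]$. It thus restricts to a 3-isogeny as in (i). It commutes with Frobenius up to sign, which gives the claim about traces.

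If $c_1=0$, then $f(u)$ is a multiple of $u(u+c_2)^2-c_3^2$. This cubic has discriminant $c_3^4(s-27)$, which gives $j(E_1)$. Over $\kbar$, the curve $E_2$ is $y^2=(1+c_2u)^2-c_3^2u^3$, and the points with $u=0$ generate $\Gamma$. In the normal form $y^2+\alpha xy+\alpha'y=x^3$ for $(E_2,\Gamma)$, we find $s=\alpha^3/\alpha'$. The other two formulas are then the usual ones on $X_0(3)$. Finally, $s$ determines $x^3+c_2x-c_3$ up to scaling of $x$.
\end{proof}

\begin{lemma} \label{L:tt no}
Suppose that $p \nmid t$ and $4q-t^2 \in S$. Then $[t,t]$ is not admissible.
\end{lemma}
\begin{proof}
Let $D$ have type $[t,t]$, and put $\Delta=t^2-4q$. The order $\calO=\ZZ[\pi]$ is maximal. By Serre \cite[Appendix]{lauter}, the polarized Jacobian corresponds to an indecomposable, positive definite, unimodular hermitian $\calO$-lattice $(L,H)$ of rank 2. By Torelli, $\Aut(L) \cong \Aut(D)$. We first find an element of order 3 in this group. If $\Delta=-23$, the class number is odd, so we may assume that $L$ is free after multiplying it by an ideal and rescaling $H$.

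As a $\ZZ$-lattice, $L$ has determinant $(\Delta/4)^2$. Hermite's constant in dimension 4 is $\sqrt{2}$, so some $v \neq 0$ has $n=H(v,v) \leq \sqrt{|\Delta|/2}$. A unimodular sublattice of rank 1 would split off. Hence $n \in \{2,3\}$, and $\calO v$ is a direct summand of the module $L$. This excludes $|\Delta| \leq 7$, and $n=3$ requires $\Delta=-23$.

If $L$ is free with basis $v,w$, put $\gamma=H(w,v)$, so that $nH(w,w)-|\gamma|^2=1$. We may change $\gamma$ by a sign and modulo $n$.
\begin{itemize}
\item
For $n=2$, we cannot have $\gamma \equiv 1 \pmod 2$, as then we could make $H(w,w)=1$. This excludes $\Delta=-15,-23$, for which $(\calO/2)^\times$ is trivial. For $\Delta=-8,-11$, we may arrange that $|\gamma|^2=3$ and $H(w,w)=2$. The product of the reflections in $v$ and $w$ then has order 6.
\item
For $n=3$, we may arrange that $\gamma=(3+\sqrt{-23})/2$ and $H(w,w)=3$. Then $v \mapsto -w$, $w \mapsto v-w$ is an automorphism of order 3.
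\end{itemize}
If $L$ is not free, then $\Delta=-15$, $n=2$, and $L=\calO v \oplus \fraka^{-1}w$, where $\fraka^2=(3)$. Now $\gamma \in \fraka$ has odd norm and can be changed modulo $2\fraka$. So we may take $\gamma=3$ and $H(w,w)=6$. The reflections in $v$ and $w$ preserve $L$, and their product again has order 6.

Thus $D$ has a stable cyclic structure. For $\Delta=-15,-23$ we have $p=2$, and for $\Delta=-11$ both $p$ and $t$ are odd. In these cases there is no other stable structure.

For $\Delta=-8$, take $\gamma=1+\sqrt{-2}$. Then $v \mapsto -w$, $w \mapsto v-w$ is also an automorphism of order 3. The one obtained from the reflections has a nonreal matrix, so there are two different stable cyclic partitions. Since $\pi \not\equiv 1 \pmod 2$ and $t$ is even, Frobenius has order 2 on $W$. It commutes with an element $\zeta$ of cycle type $3^2$, so has cycle type $2^3$ and fixes exactly four partitions. Of these, $\zeta$ fixes one and permutes the other three transitively. Hence all four are cyclic.
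\end{proof}

\begin{lemma} \label{L:tt yes}
Suppose that $p \nmid t$, $t^2<4q$, and $4q-t^2 \notin S$. Then $[t,t]$ is admissible.
\end{lemma}
\begin{proof}
Put $\Delta=t^2-4q$, and let $E$ be a minimal curve of trace $t$.

Suppose first that $p=2$, so that $\Delta \equiv 1 \pmod 8$. If $E$ were geometrically isomorphic or 3-isogenous to its Frobenius conjugate $E^{(2)}$, then $\ZZ[\pi]$ would contain an element of norm 2 or 6. This forces $\Delta \in \{-7,-15,-23\}$. So the gluing of $E$ and $E^{(2)}$ is admissible by Lemma~\ref{L:gluing}.

Suppose next that $\Delta=-12$, so that $p \equiv 1 \pmod 3$. The curve of trace $t$ with $j=0$ has rational 2-torsion, so has the form $y^2=c(u^3+1)$. Then $y^2=c(x^6+1)$ has type $[t,t]$. For $i^2=-1$ and $\omega^2+\omega+1=0$, the transversal partition given by $i,-i\omega,-i\omega^2$ is stable. It has $(c_1,c_2,c_3)=(2i,-2,-i)$, so is nondegenerate.

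In the remaining cases, $p$ is odd and $\ZZ[\pi]$ has no element of norm 3 and no unit other than $\pm1$. Assume that $[t,t]$ is not admissible, and glue $E$ to itself along $\chi=\pi|_{E[2]} \neq 1$. Every stable transversal partition must fall under Lemma~\ref{L:gluing}(ii). We will see that such a partition exists, so $E$ has a rational subgroup of order 3 and $\Delta \not\equiv 2 \pmod 3$. We use the list $-3,-4,-7,-8,-11,-12,-16,-19,-27,-28,-43,-67,-163$ of discriminants of class number 1 \cite[Theorem~7.30]{cox}.

Let $t$ be even. By Lemma~\ref{L:cycles}(c), Frobenius is an involution on $W$. It interchanges two of the pairs $\{\pm a_i\}$, so with suitable labels both partitions given by $a_1,a_2,\pm a_3$ are stable. One of them has $c_1=0$ and the other has $c_2=0$. Scaling so that $a_3=1$ and $a_1+a_2=-1$, we get $a_1a_2=-1$ and $s=32$. This determines $j(E)$, so $h(\Delta)=1$. But $\Delta$ would then be $-16$ or $-28$, both congruent to $2$ modulo $3$.

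Let $t$ be odd. By Lemma~\ref{L:cycles}(b), any gluing has a unique stable partition. It is preserved by $\sigma$, hence transversal. Since $j(E) \neq 0$, equating the first two expressions in \eqref{eq:j} gives
\[
(s-32)(s^2-40s+432)=0.
\]
If $s=32$, then $E$ is a quadratic twist of $y^2=(1-2u)^2-u^3$. This curve has a rational point of order 2, whereas $t$ is odd. So $s=20\pm4\sqrt{-2}$, and $j(E)=-256(1\pm2\sqrt{-2})$ is a root of $X^2+512X+589824$. In particular, $h(\Delta) \leq 2$.
\begin{itemize}
\item
If $h(\Delta)=1$, then $\Delta=-27$. The only rational subgroup $\Gamma$ of order 3 has $j(E/\Gamma)=0$, so $s=-216$. Then $s^2-40s+432=2^4\cdot3^4\cdot43$, so $p=43$. As $4\cdot43=8^2+27\cdot2^2$, the curve $E$ is a quadratic twist of the base change of a curve of even order over $\FF_{43}$. Again this is impossible for $t$ odd.
\item
If $h(\Delta)=2$ and $\Delta \equiv 1 \pmod 3$, then $\ZZ[\pi]$ has an irrational element of norm 9, so $\Delta=-35$. The class polynomial $X^2+117964800X-134217728000$ must then agree modulo $p$ with the quadratic above. So $p$ divides both $460798$ and $2048009$, but these are coprime.
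\item
If $h(\Delta)=2$ and $3 \mid \Delta$, then each of the two minimal curves $E,E'$ has just one rational subgroup of order 3. In each case, the corresponding value of $16s^2/(s-27)$ is the $j$-invariant of the curve itself. So none of the three gluings of $E$ to $E'$ falls under (ii). A 3-isogeny $E \to E'$ is unique up to sign, so at most one falls under (i). Hence some gluing is admissible, contrary to assumption. \qedhere
\end{itemize}
\end{proof}

\begin{lemma} \label{L:M2}
Suppose that $q \geq 5$, $p \nmid M(M-2)$, and $4q-M^2 \in S$. Then $[M,M-2]$ is admissible.
\end{lemma}
\begin{proof}
Put $\Delta=M^2-4q$, and let $E_1,E_2$ be minimal curves of traces $M,M-2$. Their endomorphism rings differ, so their $j$-invariants do too, and they can be glued. Case (i) of Lemma~\ref{L:gluing} cannot occur, which settles $p=2$. For $p$ odd, $\Delta \in \{-3,-11,-4,-8\}$. In the first two cases $M$ is odd, so as above every gluing has a stable transversal partition.
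\begin{itemize}
\item
For $\Delta=-3$, we have $p \equiv 1 \pmod 3$ and $j(E_1)=0\neq j(E_2)$. Suppose that (ii) holds. If $\Gamma \subset E_2$, then $j(E_1)=0$ gives $s=0$. If $\Gamma \subset E_1$, then $\Gamma=E_1[\sqrt{-3}]$, so $j(E_1)=j(E_1/\Gamma)=0$, and again $s=0$. But $s=0$ makes both $j$-invariants vanish.
\item
For $\Delta=-11$, there are three choices of $\chi$, giving geometrically distinct triples $(E_1,E_2,\chi)$. At most two fall under (ii). Indeed, if $p \neq 3$, then $M \equiv 0$ and $q \equiv 2 \pmod 3$, so $E_1$ has two rational subgroups of order 3 and $E_2$ has none. If $p=3$, each curve has one.
\end{itemize}

For $\Delta=-4,-8$, the integer $M$ is even, and we claim that some curve of this type has cycle type $4+2$. This follows from Lemma~\ref{L:flip} with $e=1$, unless both $E_i$ have CM by $\QQ(\sqrt{-1})$. In that case $\Delta=-4$, and $E_2$ has discriminant $-4M$, so $M=4r^2$ for some $r \geq 1$. Then
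\[
q=4r^4+1=(2r^2+2r+1)(2r^2-2r+1)
\]
is a product of coprime factors, so $q=5$. A curve of type $[4,2]$ over $\FF_5$ has no rational points, so the claim holds there too.

Take such a curve, with Frobenius $(1324)(56)$. The involution $\sigma=\beta-M+1$ of $J$ comes from a bielliptic involution of $D$ over $k$. This commutes with Frobenius and has no fixed point in $W$, so it acts as $(12)(34)(56)$ and interchanges the two stable partitions. Neither is cyclic, so a point attached to one is an eigenvector of $\sigma$. It would then be attached to both, contrary to Lemma~\ref{L:attached}(a).
\end{proof}

\begin{lemma} \label{L:square}
Let $q>9$ be an odd square. Then $[M,M]$ is admissible if and only if $q \neq 25$. For $q=9$, the type $[6,2]$ is admissible.
\end{lemma}
\begin{proof}
On a curve of type $[M,M]$, we have $\pi=\sqrt{q}$, so every partition is stable.

For $q=25$, such a curve is superspecial, so is geometrically $y^2=x^5-x$ \cite{iko}. Its reduced automorphism group $\mathrm{PGL}_2(\FF_5)$ is transitive on partitions and has elements of order 3. So all partitions are cyclic.

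For $q=p^2$ with $p \geq 7$, take $E$ with $\pi=p$. Glue it to itself along a transposition of the points of order 2 which is not induced by an automorphism. The corresponding involution of the $u$-line interchanges $0$ and $\infty$, so we may normalize $a_3=1$ and $a_1a_2=1$. Put $r=a_1+a_2$, so that $r \neq \pm2$. The partition given by $a_1,a_2,\pm1$ has $(c_1,c_2,c_3)=(r\pm1,1\pm r,\pm1)$. It can be degenerate only if $r\pm1 \in \{0,3,-3\}$. For both to be degenerate, $r$ would lie in $\{-1,-4\}\cap\{1,4\}$, which is empty.

For $q>p^2$, take $E$ over $\FF_{p^2}$ with Frobenius $p$. The surface $E^2$ has a polarization with kernel $\alpha_p^2$ \cite{mb}. Divide by a copy of $\alpha_p$ whose slope lies in $\FF_q$ but not in $\FF_{p^2}$. The quotient is principally polarized and has $a$-number 1 \cite{oort}. So it is the Jacobian of a curve $D$ of type $[M,M]$, which is not geometrically bielliptic. If all ten partitions were degenerate, then by Lemma~\ref{L:two} we would have $p \neq 3$, and the attached points would span ten pairwise nonorthogonal lines in $J[3]$. These would form an ovoid of the symplectic quadrangle over $\FF_3$, which has none \cite[3.4.1]{pt}.

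For $q=9$, glue a curve with $\pi=3$ to a curve with $\pi=1+2\sqrt{-2}$ and endomorphism ring $\ZZ[\sqrt{-2}]$. Both have rational 2-torsion, so Frobenius preserves each pair $\{\pm a_i\}$ and fixes at least two partitions. As $J$ has only two geometric points of order 3, at most one partition is degenerate.
\end{proof}

\section{The field of four elements}

For $q=4$ we have $b=1$, so Lemma~\ref{L:bounds} does not bound $\dim A$, and we must consider covers of all degrees.

\begin{lemma} \label{L:four}
If $q=4$, $g>1$, and $h_{F'/F} \leq 4$, then $F'/F$ is cyclic.
\end{lemma}
\begin{proof}
Suppose not, so that $d \geq 3$. We have $h_{F'/F}=\prod_i(1+w_i)$, where $w_i=4-t_i \geq 0$. The nonzero $w_i$ have product at least 1, so there are at most two of them. They form one of the lists $\emptyset$, $(1)$, $(2)$, $(3)$, $(1,1)$. In particular, $T_A \geq 4n-3$. At least $T_A$ rational points of $C$ have no rational preimage in $C'$.

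Let $d=3$. These points split in the quadratic resolvent, which is therefore a geometric cover with at least $8n-6$ rational points. Its discriminant divides that of $C' \to C$, so its genus is at most $n+1$. The Weil bound gives $n \leq 3$. The case $n=3$ is impossible, because a curve of genus at most 4 over $\FF_4$ has at most 15 points \cite{serre}. For $n=2$, Lemma~\ref{L:prym} shows that $A$ has admissible type, so is ordinary. The type is then $[3,3]$, contradicting Lemma~\ref{L:tt no}.

Let $d \geq 4$, and put $N=\#C(k)$. From $12(g-1)-3 \leq T_A \leq N \leq 5+4g$, we get $g=2$. Hence $N \leq 10$, and by \eqref{eq:RH} the cover is \'etale with $d=4$ and $n=3$. The type of $A$ is $[4,4,1]$, $[4,4,2]$, or $[4,3,3]$, and $N \in \{9,10\}$. Writing $[y_1,y_2]$ for the type of $C$, we have $y_1+y_2 \leq -4$, so
\[
\#C'(\FF_{16}) = 33-y_1^2-y_2^2-\sum_i(t_i^2-8) \leq 33-8-9=16.
\]
Thus at most four rational points have splitting type $2^2$, and some rational point is inert. The Galois group $G$ of the closure is therefore the dihedral group $D_4$ of order 8, or $S_4$. Let $G_0$ be the geometric Galois group.

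Suppose that $G=D_4$. By the Deuring--Shafarevich formula, $A$ has 2-rank $3(\gamma-1)$, where $\gamma$ is the 2-rank of $C$. Our list of types forces $\gamma=1$. The 2-group $G_0$ is then cyclic, so it has index 2 and contains all 4-cycles of $G$. But the Frobenius of a rational point lies outside $G_0$, a contradiction.

Suppose that $G=S_4$, and put $h(X)=(X-y_1)(X-y_2)$. If the quadratic resolvent is geometric, then $\#J(C)(k)=h(5)$ is even. If it is constant, then the cubic resolvent gives a class in $H^1(C_{\kbar},\ZZ/3\ZZ)$ on which Frobenius acts by $-1$, so $3 \mid h(-5)$. We show that instead $\{h(5),h(-5)\}$ is $\{55,5\}$ or $\{45,5\}$.
\begin{itemize}
\item
If $N=10$, then $h=X^2+5X+c$ with $c \in \{4,5,6\}$. By Remark~\ref{R:HNR}(a), $c=5$.
\item
If $N=9$, then $h=X^2+4X+c$ with $0 \leq c \leq 4$, and $A$ has type $[4,4,1]$. As $G_0 \supseteq A_4$, the \'etale cover $C'_{\kbar} \to C_{\kbar}$ has no nontrivial abelian subcover. So pullback $J(C) \to J(C')$ is a closed immersion, and the kernel of the norm is $A$. Hence $J(C)[4]$ embeds in $A$ as a group scheme, and is killed by $(\beta-4)(\beta-1)$. It follows that $(y_1-4)(y_1-1)/4$ is an algebraic integer, and then so is $(y_1+c)/4$. Its norm is $c(c-3)/16$ and its trace is $(c-2)/2$, so $c=0$. \qedhere
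\end{itemize}
\end{proof}

\section{Proof of the main theorem}

By Lemma~\ref{L:prym}, part (b) of Theorem~\ref{T:main} amounts to finding an admissible type of order $\mu(q)$. We begin with the three smallest fields.

\begin{lemma}
Theorem~\ref{T:main} holds for $q \leq 4$.
\end{lemma}
\begin{proof}
Part (a) follows from Theorem~\ref{T:known}(a) and Lemma~\ref{L:four}. For (b), Lemma~\ref{L:simple} applies to $[1\pm\sqrt{2}]$ for $q=2$, and to $[(5\pm\sqrt{5})/2]$ for $q=4$. For $q=3$, take a curve of type $[2\pm\sqrt{2}]$. It has no rational points, so its cycle type is $4+2$. Since $\beta$ has no eigenvalue modulo 3, it is admissible by Lemma~\ref{L:cycles}(d) and Lemma~\ref{L:attached}(b).
\end{proof}

For the remaining fields, we reduce to the types of small defect.

\begin{lemma} \label{L:reduce}
Suppose that $q \geq 5$, $g>1$, and $F'/F$ is noncyclic with $h_{F'/F}<\mu(q)$. Then $A$ is a surface of admissible type. Its defect is at most $2$, or at most $3$ if $q \in \{9,16\}$.
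\end{lemma}
\begin{proof}
We have $d \geq 3$, so $n \geq 2$. Since $\mu(q) \leq b^3$, Lemma~\ref{L:bounds} gives $n=2$. By \eqref{eq:RH}, the cover is \'etale with $d=3$ and $g=2$.

If $\delta \geq 3$, then $\#A(k)>(b-1)(b+4)$, so $\#A(k) \geq b^2+3b-3$. This is at least $\mu(q)$ unless $q \in \{5,9,16\}$. For $q=5$, we have $(2-\theta)(5+\theta)>8$. For $q=9,16$ and $\delta \geq 4$, we have $\#A(k) \geq b(b+4) \geq \mu(q)$. This proves the bound on the defect. In particular $T_A \neq 0$, and Lemma~\ref{L:prym} applies.
\end{proof}

It remains to run through Table~\ref{table:types}, whose orders increase weakly for $b \geq 2$, and to check that the first admissible type has order $\mu(q)$. The type $[M,M-1]$ never occurs (Remark~\ref{R:HNR}). The type in the second row is not admissible for $p$ odd (Lemma~\ref{L:cycles}(a)).

\begin{lemma}
Theorem~\ref{T:main} holds if $q$ is not sporadic.
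\end{lemma}
\begin{proof}
If $q$ is not special, then $[M,M]$ is admissible by Lemma~\ref{L:tt yes} or Lemma~\ref{L:square}. So let $q$ be special. We record two numerical facts.
\begin{itemize}
\item
If $p \mid M(M-2)$, then $q \geq 64$. Indeed, $0<M-2<M<p$ for $q$ prime, and $M=10,11$ for $q=27,32$.
\item
If $p \nmid M$ and $\theta>\sqrt{2}-1$, then $q \in \{11,23\}$ and $\theta<\sqrt{3}-1$. Indeed, $\theta=(4q-M^2)/(2M+\theta)$, and the numerator is at most 11 for $q$ odd and at most 23 for $q$ even. So $M \leq 13$ or $M \leq 27$ respectively. This leaves only $q=7,11,13,17,23,27,31,32,37,43$ to inspect.
\end{itemize}

The type $[M,M]$ is not admissible if $p \nmid M$, by Lemma~\ref{L:tt no}. We claim that $[M,M]$ is not admissible if $p \mid M$, and that $[M,M-2]$ is not if $p \mid M(M-2)$. For $p=2$, these types are not ordinary. For $p$ odd, $q$ is a nonsquare with $q \geq 125$. An abelian surface of either type would have a supersingular factor whose Frobenius satisfies $T^2-tT+q$, with $t \in \{M,M-2\}$. This forces $t^2 \in \{0,q,2q,3q,4q\}$, whereas $3q<t^2<4q$.

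Suppose that $\theta>\sqrt{2}-1$. Consider the simple type in Table~\ref{table:types} whose order is $\mu(q)$. If $p \mid M$, then $t_1t_2$ is $-1$ or $-2$ modulo $p$, the latter only for $p$ odd. Moreover $(t_1+t_2)^2>(4\sqrt{q}-4)^2>12q$. For $q=11,23$, the type is $[5\pm\sqrt{2}]$ or $[8\pm\sqrt{2}]$, and one checks ordinarity and \eqref{eq:HZ} directly. In all cases Lemma~\ref{L:simple} shows that the type is admissible, and the earlier rows have been excluded.

Suppose that $\theta<\sqrt{2}-1$, so that no simple type in the table exists. If $p \nmid M(M-2)$, then $[M,M-2]$ is admissible by Lemma~\ref{L:M2}. Otherwise $p \nmid M-1$ and $4q-(M-1)^2 \geq 2M-1 \geq 31$, so $[M-1,M-1]$ is admissible by Lemma~\ref{L:tt yes}.
\end{proof}

\begin{lemma}
Theorem~\ref{T:main} holds for $q \in \{5,8,9,16,25\}$.
\end{lemma}
\begin{proof}
We list the types allowed by $\theta$ which have not been excluded above.
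\begin{itemize}
\item
For $q=5$, the types $[4,4]$ and $[3\pm\sqrt{2}]$ are excluded by Lemmas~\ref{L:tt no} and~\ref{L:58}. The type $[4,2]$, of order 8, is admissible by Lemma~\ref{L:M2}.
\item
For $q=8$, the types $[5,5]$ and $[(9\pm\sqrt{5})/2]$ are excluded by the same lemmas, and $[4\pm\sqrt{2}]$ is not ordinary. The type $[5,3]$, of order 24, is admissible by Lemma~\ref{L:M2}.
\item
For $q=9$, Remark~\ref{R:HNR}(a) excludes $[6,6]$, $[6,4]$, $[6,3]$, and $[5,4]$. Lemma~\ref{L:tt no} excludes $[5,5]$, and Lemma~\ref{L:cycles}(a) excludes $[(9\pm\sqrt{5})/2]$. These are all the remaining types of defect at most 3. The type $[6,2]$, of order 32, is admissible by Lemma~\ref{L:square}.
\item
For $q=16$, the only ordinary types of defect at most 3 are $[7,7]$ and $[(13\pm\sqrt{5})/2]$. The first is excluded by Lemma~\ref{L:tt no}. The second, of order 109, is admissible by Lemma~\ref{L:simple}.
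\item
For $q=25$, Lemma~\ref{L:square} excludes $[10,10]$, and Remark~\ref{R:HNR}(a) excludes $[10,8]$. The type $[9,9]$, of order 289, is admissible by Lemma~\ref{L:tt yes}. \qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\begin{remark} \label{R:example}
The construction of Lemma~\ref{L:prym} is explicit. Over $\FF_2$, put $v=(x^3+x^2)/(x^2+x+1)$. The map $x \mapsto v$ is ramified only at $x=0$, with index 2, and its quadratic resolvent is $z^2+z=1+v^{-3}$. The curve $D\colon z^2+z=1+v$ over the $x$-line has one point over $\FF_2$ and seven over $\FF_4$, so has type $[1\pm\sqrt{2}]$. We obtain the unramified non-Galois cubic extension
\[
F=\FF_2(v,z), \quad z^2+z=v+v^{-3}; \qquad F'=F(x), \quad x^3+x^2=v(x^2+x+1),
\]
for which $h_F=8$ and $h_{F'}=16$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{achkr}
S. Arango-Pi\~neros, M. Chara, A.S. Hamakiotes, K.S. Kedlaya, and G. Rama, Bounds for the relative class number problem for function fields, arXiv:2412.12467.

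\bibitem{ah}
Y. Aubry and S. Haloui, On the number of rational points on Prym varieties over finite fields, \textit{Glasg. Math. J.} \textbf{58} (2016), 55--68.

\bibitem{ahl}
Y. Aubry, S. Haloui, and G. Lachaud, On the number of points on abelian and Jacobian varieties over finite fields, \textit{Acta Arith.} \textbf{160} (2013), 201--241.

\bibitem{cox}
D.A. Cox, \textit{Primes of the Form $x^2+ny^2$}, second edition, Wiley, 2013.

\bibitem{hlp}
E.W. Howe, F. Lepr\'evost, and B. Poonen, Large torsion subgroups of split Jacobians of curves of genus two or three, \textit{Forum Math.} \textbf{12} (2000), 315--364.

\bibitem{hnr}
E.W. Howe, E. Nart, and C. Ritzenthaler, Jacobians in isogeny classes of abelian surfaces over finite fields, \textit{Ann. Inst. Fourier} \textbf{59} (2009), 239--289.

\bibitem{hz}
E.W. Howe and H.J. Zhu, On the existence of absolutely simple abelian varieties of a given dimension over an arbitrary field, \textit{J. Number Theory} \textbf{92} (2002), 139--163.

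\bibitem{iko}
T. Ibukiyama, T. Katsura, and F. Oort, Supersingular curves of genus two and class numbers, \textit{Compos. Math.} \textbf{57} (1986), 127--152.

\bibitem{part1}
K.S. Kedlaya, The relative class number one problem for function fields, I, arXiv:2202.08382.

\bibitem{part2}
K.S. Kedlaya, The relative class number one problem for function fields, II, arXiv:2206.02084.

\bibitem{part3}
K.S. Kedlaya, The relative class number one problem for function fields, III, arXiv:2208.11277.

\bibitem{lo}
H. Lange and A. Ortega, Prym varieties of triple coverings, arXiv:0911.5224.

\bibitem{lauter}
K. Lauter, The maximum or minimum number of rational points on genus three curves over finite fields, with an appendix by J.-P. Serre, \textit{Compos. Math.} \textbf{134} (2002), 87--111.

\bibitem{mb}
L. Moret-Bailly, Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$, II, \textit{Ast\'erisque} \textbf{86} (1981), 125--140.

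\bibitem{oort}
F. Oort, Which abelian surfaces are products of elliptic curves?, \textit{Math. Ann.} \textbf{214} (1975), 35--47.

\bibitem{pt}
S.E. Payne and J.A. Thas, \textit{Finite Generalized Quadrangles}, second edition, European Mathematical Society, 2009.

\bibitem{serre}
J.-P. Serre, \textit{Rational Points on Curves over Finite Fields}, Documents Math\'ematiques 18, Soci\'et\'e Math\'ematique de France, 2020.

\bibitem{waterhouse}
W.C. Waterhouse, Abelian varieties over finite fields, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
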